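\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\He}{\mathbb H}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\dil}{\mathrm{dil}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\gh}{\nabla_{\mathfrak h}}
\newcommand{\gv}{\nabla_{\mathfrak v}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of total variation estimates for Brownian motions on Carnot groups using dilations and commutators}
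\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the total variation estimates of Arnaudon, B\'en\'efice, Bonnefont and F\'eral for sub-Riemannian Brownian motions on the Heisenberg group and on the free step 2 Carnot groups. Horizontal derivatives are controlled by Brownian scaling, and vertical derivatives are reduced to horizontal ones by a commutator. The argument is the same in every rank $n$ and uses no series expansion, random matrix, curvature inequality or heat kernel bound. All the constants are improved, and the horizontal one is of order $\sqrt n$ instead of $n$.
\end{abstract}

\section{Introduction}

On the free step 2 Carnot group $\G_n$, the sub-Riemannian Brownian motion is made of a Brownian motion in $\R^n$ and of all its L\'evy areas. The case $n=2$ is that of the Heisenberg group $\He$. The speed at which this process forgets its starting point has mostly been studied by coupling. Co-adapted successful couplings go back to Ben Arous, Cranston and Kendall \cite{BCK} and to Kendall \cite{K}. Banerjee, Gordina and Mariano \cite{BGM} reached the sharp order of decay on $\He$ with a non co-adapted coupling, which B\'en\'efice \cite{Be} extended to $\G_n$. Luo and Neel \cite{LN} found a maximal coupling for two points of $\He$ in the same fiber.

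Write $\mu_T^g$ for the law at time $T$ of the motion started at $g$, and $\dTV(\mu,\nu)=\sup_E|\mu(E)-\nu(E)|$. Arnaudon, B\'en\'efice, Bonnefont and F\'eral \cite{ABBF} bounded $\dTV(\mu_T^g,\mu_T^{\tilde g})$ for all $T>0$, with explicit constants, by a coupling at the fixed time $T$. Our purpose is to give a simpler proof of their result. We state it here for $\He$. The statement for $\G_n$ is Theorem~\ref{T2}.

\begin{thm}\label{T1}
For all $T>0$ and all $g=(x_1,x_2,z)$, $\tilde g=(\tilde x_1,\tilde x_2,\tilde z)$ in $\He$,
\begin{equation}\label{eq:H}
\dTV\left(\mu_T^{g},\mu_T^{\tilde g}\right)\le C_1\frac{|(\tilde x_1-x_1,\tilde x_2-x_2)|}{\sqrt T}+C_2\frac{|\tilde z-z-\frac12(x_1\tilde x_2-x_2\tilde x_1)|}{T},
\end{equation}
with $C_1=1/\sqrt2$ and $C_2=\sqrt2$.
\end{thm}

The constants of \cite[Theorem 1.1]{ABBF} are $C_1\approx2.29$ and $C_2\approx4.11$. The proof there expands the path and its area with Legendre polynomials and couples the coefficients. It uses a negative moment of an infinite sum of gamma variables for $\He$, and a matrix equation together with inverse Wishart moments for $\G_n$.

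The present proof rests on two inequalities, Propositions~\ref{P:h} and~\ref{P:v}. The first one controls horizontal derivatives. It is a form of the reverse Poincar\'e inequality of Bakry, Baudoin, Bonnefont and Chafa\"i \cite[Theorem 3.1 and Remark 3.3]{BBBC} and of Baudoin and Bonnefont \cite[Propositions 2.5 and 2.6]{BB16}. We use their idea that scaling determines the horizontal Fisher information. They justify the computation by heat kernel estimates. We avoid these, and even hypoellipticity, by adding to the area a small Gaussian noise which respects the scaling. The extra term that it creates has a favorable sign.

The second inequality controls vertical derivatives, and our main observation is that it follows from the first one in a few lines. We write a vertical field as a commutator at an intermediate time $t$, apply the first inequality to the outer derivative, and integrate in $t$. Integrating a commutator by parts is a device already used in \cite[Section 4]{BBBC} to prove the Driver--Melcher inequality. To our knowledge, the present deduction and the vertical constant that it gives are new.

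Total variation estimates can also be derived from the generalized curvature-dimension inequality of Baudoin and Garofalo \cite{BG}. Specialized to $\G_n$, Proposition 3.2 of \cite{BB12} gives our two inequalities with $4n-3$ in place of $n$, which is enough to recover the estimates of \cite{ABBF}. That route requires Bochner formulas for the two forms $\Gamma_2$ and $\Gamma_2^Z$, a bound on a mixed term, and a parabolic comparison for a suitably weighted sum of squared gradients. None of these steps appears below. The only tools are It\^o's formula, integration by parts and the Cauchy--Schwarz inequality.

Section~\ref{S2} fixes the notation and introduces the smoothing. Section~\ref{S3} proves the two inequalities and the total variation estimate, for all $n\ge2$ at once. Section~\ref{S4} records the resulting gradient bounds.

\section{Description of the Brownian motion on $\G_n$}\label{S2}

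\subsection{The free step 2 Carnot groups}

Let $n\ge2$. For $x,x'\in\R^n$, the matrix $x\odot x'=x{x'}^{\top}-x'x^{\top}$ belongs to the space $\so(n)$ of skew-symmetric matrices. The group $\G_n$ is $\R^n\times\so(n)$ with the product
\[
(x,z)\star(x',z')=\left(x+x',\,z+z'+\tfrac12\,x\odot x'\right).
\]
Its identity is $0$, and $g^{-1}=-g$. We use the coordinates $x_i$ and $z_{ij}$, $i<j$. Scalar products, Euclidean norms $|\cdot|$ and Lebesgue measure refer to these coordinates. In particular, the Hilbert--Schmidt norm of $z\in\so(n)$ is $\|z\|=\sqrt2\,|z|$. The group $\He$ is $\G_2$, with $z=z_{12}$.

Differentiating $f(g\star g')$ in $g'$ at $0$ gives the left-invariant vector fields
\[
Z_{ij}=\partial_{z_{ij}}\quad(i<j),\qquad X_i=\partial_{x_i}+\frac12\sum_{j<i}x_jZ_{ji}-\frac12\sum_{j>i}x_jZ_{ij}.
\]
They are divergence free and satisfy
\begin{equation}\label{eq:bracket}
Z_{ij}=X_iX_j-X_jX_i .
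\end{equation}
The horizontal and vertical gradients are $\gh f=(X_if)_i$ and $\gv f=(Z_{ij}f)_{i<j}$.

The dilations $\dil_\lambda(x,z)=(\lambda x,\lambda^2z)$, $\lambda>0$, and the maps $\rot_R(x,z)=(Rx,RzR^{\top})$, $R\in O(n)$, are group automorphisms. Hence
\begin{equation}\label{eq:chain}
\gh(f\circ\dil_\lambda)=\lambda\,(\gh f)\circ\dil_\lambda,\qquad \gh(f\circ\rot_R)=R^{\top}(\gh f)\circ\rot_R .
\end{equation}
The dilations are generated by the vector field $D=\sum_ix_i\partial_{x_i}+2\sum_{i<j}z_{ij}\partial_{z_{ij}}$, whose divergence is $n+n(n-1)=n^2$.

\subsection{The sub-Riemannian Brownian motion}

Let $B$ be a standard Brownian motion in $\R^n$ started at $0$, and set
\[
\B_t=(B_t,A_t),\qquad A_t=\frac12\int_0^tB_s\odot dB_s .
\]
The motion started at $g$ is $g\star\B_t$. Its law is $\mu_t^g$ and its semigroup is $P_tf(g)=\E[f(g\star\B_t)]$. The law of $B$ is invariant under scaling, under $O(n)$, and under the time reversal $s\mapsto B_{t-s}-B_t$, which changes the signs of both $B_t$ and $A_t$. Therefore
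\begin{equation}\label{eq:sym}
\dil_{\sqrt t}\,\B_1,\quad \rot_R\,\B_t\quad\text{and}\quad\B_t^{-1}\quad\text{have the same law as }\B_t .
\end{equation}

Let $\cP$ be the space of smooth functions on $\G_n$ which have polynomial growth, together with each of their derivatives. The product $\star$ is polynomial and $\B_t$ has moments of all orders. Differentiation under the expectation thus shows that $P_t$ preserves $\cP$, with bounds locally uniform in $t$, and that $Z_{ij}P_t=P_tZ_{ij}$. For $f\in\cP$, It\^o's formula reads
\[
df(\B_t)=\langle\gh f(\B_t),dB_t\rangle+Lf(\B_t)\,dt,\qquad L=\frac12\sum_iX_i^2,
\]
so that $\partial_tP_tf=P_tLf=LP_tf$. It\^o's isometry for the martingale $P_{T-t}f(\B_t)$ then gives the classical identity
\begin{equation}\label{eq:var}
\Var f(\B_T)=\int_0^T\E\left[|\gh P_{T-t}f|^2(\B_t)\right]dt .
\end{equation}

\subsection{A smoothing of the area}

Let $N$ be a random element of $\so(n)$, independent of $B$, whose coordinates $N_{ij}$, $i<j$, are independent standard Gaussian variables.

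\begin{lemma}\label{L:smooth}
For $\ve>0$, the variable $Y=(B_1,A_1+\ve N)$ has a positive density $p$ in the Schwartz class, and $p\circ\rot_R=p$ for all $R\in O(n)$.
\end{lemma}

\begin{proof}
The bridge $\beta_s=B_s-sB_1$, $0\le s\le1$, is independent of $B_1$. Substituting $B_s=\beta_s+sB_1$ in the Riemann sums for $A_1$ gives $A_1=\alpha+b\odot B_1$, where $\alpha$ is the area of $\beta$ and $b=\int_0^1\beta_s\,ds$. The pair $(\alpha,b)$ is a function of $\beta$. It has moments of all orders, since $b$, $B_1$ and $A_1$ do. If $\gamma$ denotes the Gaussian density of $(B_1,\ve N)$, then $Y$ has the density
\[
p(x,z)=\E\left[\gamma(x,\,z-\alpha-b\odot x)\right]>0 .
\]
The affine map $(x,z)\mapsto(x,z-\alpha-b\odot x)$ and its inverse have coefficients bounded by $1+|\alpha|+|b|$. So each Schwartz seminorm of the function under the expectation is bounded by a polynomial in $|\alpha|+|b|$, and $p$ is a Schwartz function. Finally, $\rot_R$ is a linear isometry which preserves the laws of $\B_1$ and of $(0,N)$, hence it preserves $p$.
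\end{proof}

\section{Distance in total variation on $\G_n$}\label{S3}

\subsection{Two preliminary inequalities}

We begin with the horizontal directions, where we adapt the scaling argument of \cite{BBBC,BB16} to the smoothed variable $Y$.

\begin{prop}\label{P:h}
For $f\in\cP$ and $T>0$,
\begin{equation}\label{eq:h}
\big|\E[\gh f(\B_T)]\big|^2\le\frac nT\,\E\left[f(\B_T)^2\right].
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:chain} and \eqref{eq:sym} we may take $T=1$. Let $Y$ and $p$ be as in Lemma~\ref{L:smooth}. By \eqref{eq:sym}, for every Schwartz function $\psi$ and every $t>0$,
\[
\E[\psi(B_t,A_t+\ve tN)]=\E[\psi(\dil_{\sqrt t}\,Y)].
\]
Differentiate at $t=1$. It\^o's formula and the Gaussian integration by parts $\E[N_{ij}Z_{ij}\psi(Y)]=\ve\,\E[Z_{ij}^2\psi(Y)]$ give
\[
\int\Big(\sum_iX_i^2\psi+2\ve^2\sum_{i<j}Z_{ij}^2\psi\Big)\,p=\int p\,D\psi .
\]
Choose $\psi=\ln(1+p/\delta)$ with $\delta>0$. This is a positive Schwartz function, and $p\,D\psi=D(p-\delta\psi)$. Integrating by parts on both sides, we find
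\[
\int\frac{|\gh p|^2+2\ve^2|\gv p|^2}{p+\delta}=n^2\int(p-\delta\psi)\le n^2 .
\]
Drop the vertical term and let $\delta\downarrow0$. By monotone convergence, the random vector $S=(\gh\ln p)(Y)\in\R^n$ satisfies $\E[|S|^2]\le n^2$.

By \eqref{eq:chain} and Lemma~\ref{L:smooth}, the law of $S$ is invariant under $O(n)$. Hence $\E[\langle a,S\rangle^2]=\frac1n\E[|S|^2]\le n$ for every unit vector $a\in\R^n$. One more integration by parts and the Cauchy--Schwarz inequality yield
\[
\E[\langle a,\gh f(Y)\rangle]=-\E[f(Y)\langle a,S\rangle]\le\sqrt{n\,\E[f(Y)^2]} .
\]
Let $\ve\to0$, by dominated convergence, and take the supremum over $a$.
\end{proof}

The vertical directions are now reduced to the horizontal ones.

\begin{prop}\label{P:v}
For $f\in\cP$ and $T>0$,
\begin{equation}\label{eq:v}
\big|\E[\gv f(\B_T)]\big|^2\le\frac{4n}{T^2}\,\Var f(\B_T).
\end{equation}
\end{prop}

\begin{proof}
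Fix $0<t<T$, and set $u=P_{T-t}f$ and $m_{ij}=\E[X_iX_ju(\B_t)]$. Since $Z_{ij}$ commutes with the semigroup, \eqref{eq:bracket} gives
\[
\E[Z_{ij}f(\B_T)]=\E[Z_{ij}u(\B_t)]=m_{ij}-m_{ji}.
\]
Applying \eqref{eq:h} at time $t$ to each of the functions $X_ju\in\cP$, we get
\[
\big|\E[\gv f(\B_T)]\big|^2\le2\sum_j\sum_im_{ij}^2\le\frac{2n}t\,\E\left[|\gh P_{T-t}f|^2(\B_t)\right].
\]
Multiply by $t$, integrate over $(0,T)$ and use \eqref{eq:var}.
\end{proof}

\subsection{The estimate for two Brownian motions}

Theorem~\ref{T1} is the case $n=2$ of the next result, because $\|z\|=\sqrt2\,|z_{12}|$ on $\so(2)$.

\begin{thm}\label{T2}
For all $n\ge2$, all $T>0$ and all $g=(x,z)$, $\tilde g=(\tilde x,\tilde z)$ in $\G_n$,
\begin{equation}\label{eq:main}
\dTV\left(\mu_T^{g},\mu_T^{\tilde g}\right)\le\frac{\sqrt n}2\,\frac{|\tilde x-x|}{\sqrt T}+\sqrt{\frac n2}\;\frac{\|\tilde z-z-\frac12x\odot\tilde x\|}{T}.
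\end{equation}
\end{thm}

\begin{proof}
Write $w=g^{-1}\star\tilde g=(a,\zeta)$, so that $a=\tilde x-x$ and $\zeta=\tilde z-z-\frac12x\odot\tilde x$. The homeomorphism $k\mapsto k^{-1}\star\tilde g$ sends $g\star\B_T$ to $\B_T^{-1}\star w$ and $\tilde g\star\B_T$ to $\B_T^{-1}$. It preserves total variation, so by \eqref{eq:sym},
\[
2\,\dTV\left(\mu_T^{g},\mu_T^{\tilde g}\right)=\sup_f\ \E[f(\B_T\star w)-f(\B_T)],
\]
where $f$ ranges over the smooth compactly supported functions with $|f|\le1$.

For such an $f$, set $f_s(k)=f(k\star(sw))$. Then $f_s\in\cP$ and $|f_s|\le1$. Since $(r+s)w=(rw)\star(sw)$, we have $\partial_sf_s=\langle a,\gh f_s\rangle+\langle\zeta,\gv f_s\rangle$. By \eqref{eq:h} and \eqref{eq:v},
\[
\frac d{ds}\,\E[f_s(\B_T)]\le\sqrt{\frac nT}\,|a|+\frac{2\sqrt n}T\,|\zeta| .
\]
Integrating over $0\le s\le1$ and using $|\zeta|=\|\zeta\|/\sqrt2$ gives \eqref{eq:main}.
\end{proof}

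\begin{rem}
With the same norms, the vertical and horizontal constants of \cite[Theorem 3.2]{ABBF} are
\[
C_2(n)=\frac1{\sqrt\pi}\Big(6\sqrt n+\frac4{\sqrt n}\Big)>3\sqrt n,\qquad C_1(n)=\frac1{\sqrt{2\pi}}+\sqrt{\frac{2(n-1)}3}\,C_2(n)>2\sqrt n .
\]
Those of \cite[Theorem 1.1]{ABBF} are $\frac{5\sqrt{21}}{\pi\sqrt\pi}>4$ and $\frac1{\sqrt{2\pi}}\big(1+\frac{5\sqrt{28}}{\pi\sqrt\pi}\big)>2$. Both theorems therefore follow, with their stated constants, from Theorems~\ref{T2} and~\ref{T1}.
\end{rem}

\begin{rem}
Take a maximal coupling of $\mu_T^g$ and $\mu_T^{\tilde g}$, and sample each path from its conditional law given its position at time $T$. This gives two Brownian motions which differ at time $T$ with probability at most the right-hand side of \eqref{eq:main}. Unlike the coupling of \cite{ABBF}, this one is not explicit.
\end{rem}

\section{Application to gradient inequalities}\label{S4}

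As in \cite{ABBF}, the total variation estimate yields uniform gradient bounds. For bounded measurable $f$, the function $P_Tf$ is smooth by H\"ormander's theorem. This fact serves only to give a meaning to the next statement.

\begin{cor}
For every bounded measurable function $f$ on $\G_n$ and every $T>0$,
\[
|\gh P_Tf|\le\sqrt{\frac nT}\,\|f\|_\infty,\qquad|\gv P_Tf|\le\frac{2\sqrt n}T\,\|f\|_\infty .
\]
\end{cor}

\begin{proof}
We have $|P_Tf(\tilde g)-P_Tf(g)|\le2\|f\|_\infty\,\dTV(\mu_T^g,\mu_T^{\tilde g})$. Apply \eqref{eq:main} with $\tilde g=g\star(sa,0)$, $|a|=1$, and with $\tilde g=g\star(0,s\zeta)$, $|\zeta|=1$. Divide by $s$, let $s\downarrow0$, and optimize in $a$ and $\zeta$.
\end{proof}

\end{document}
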